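\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\F}{\mathbf{F}}
\DeclareMathOperator{\Len}{l}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cg}{Cg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\lit}{lit}
\DeclareMathOperator{\HSP}{\mathsf{HSP}}

\title[Length of terms]{The length of terms in finite Mal'cev algebras}
\author{Claude}
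\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Counting gives a lower bound for the length of the terms needed to express the
  $n$-ary term functions of a finite algebra. We prove that every finite Mal'cev
  algebra of finite type attains this bound up to a factor polynomial in $n$,
  whatever its basic operations are, and that no weaker linear Mal'cev condition
  guarantees this. We also construct a three-element algebra that is not
  resilient against change of signature, which answers a question of Aichinger,
  Mudrinski, and Opr\v{s}al.
\end{abstract}

\maketitle

\section{Motivation}

Let $\A$ be a finite algebra of finite type. The \emph{length} $\len(t)$ of a term
$t$ counts the occurrences of variables and operation symbols in $t$. We write
$\Len_\A(n)$ for the least $L$ such that each $n$-ary term function of $\A$ is
induced by a term of length at most $L$, and $\Spec_\A(n)$ for the number of these
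functions. If $\A$ has $r$ basic operations, then fewer than $(n+r+1)^L$ terms in
$n$ variables have length at most $L$. Hence
\begin{equation}\label{eq:count}
  \Len_\A(n) \ge \frac{\log \Spec_\A(n)}{\log(n+r+1)}.
\end{equation}
For Boolean formulas, this argument is due to Riordan and Shannon \cite{RS}, and
Lupanov \cite{Lu} proved that it gives the right order of growth. Aichinger,
Mudrinski, and Opr\v{s}al \cite{AMO} studied $\Len_\A$ for general finite algebras.
They bounded it by a polynomial in the right hand side of \eqref{eq:count} in two
cases, namely for primal algebras and for supernilpotent algebras in congruence
modular varieties.

In both cases the algebra has a \emph{Mal'cev term}, i.e., a term $m$ satisfying
$m(x,y,y)\approx x\approx m(y,y,x)$. So do all groups, rings, modules, and loops.
We show that this hypothesis alone determines $\Len_\A(n)$ up to a factor
polynomial in $n$.

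\begin{theorem}\label{thm:main}
  Let $\A$ be a finite Mal'cev algebra of finite type with $|A|\ge2$. Then there
  are $c,C>0$ such that for all $n\ge2$,
  \[
    c\,\frac{\log\Spec_\A(n)}{\log n}\le \Len_\A(n)\le n^C\log\Spec_\A(n).
  \]
\end{theorem}

Thus the exponential growth rate $\limsup_{n}\Len_\A(n)^{1/n}$ depends only on the
clone of $\A$. It equals $\limsup_n(\log\Spec_\A(n))^{1/n}$, which Olshanskii
\cite{Ol} calls the \emph{potential} of $\A$. For a primal algebra, the bound
$2^{O(n)}$ of \cite[Theorem~1.2]{AMO} becomes $n^C|A|^n$. By adding constants to
$\A$, one obtains the same theorem for polynomial functions.

We prove the upper bound for all algebras in the variety of $\A$, free or not. If
$\B$ is generated by $b_1,\dots,b_n$, let $\diam(\B;b_1,\dots,b_n)$ be the least
$L$ such that every element of $B$ has the form $t^\B(b_1,\dots,b_n)$ with
$\len(t)\le L$.

\begin{theorem}\label{thm:diam}
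  Let $\A$ be a finite Mal'cev algebra of finite type. Then there is $C>0$ such
  that for every nontrivial $\B\in\HSP(\A)$, every $n\ge2$, and all generators
  $b_1,\dots,b_n$ of $\B$,
  \[
    \diam(\B;b_1,\dots,b_n)\le n^C\log|B|.
  \]
\end{theorem}

Two algebras on the same set are \emph{term equivalent} if their clones coincide.

\begin{definition}[{\cite[Definition~1.1]{AMO}}]
  A finite algebra $\A$ of finite type is \emph{resilient} if, whenever $\B$ is of
  finite type and term equivalent to $\A$, each of the sequences $\Len_\A$ and
  $\Len_\B$ is bounded by a polynomial in the other.
\end{definition}

\begin{corollary}\label{cor:res}
  If $\A$ and $\B$ are term equivalent finite Mal'cev algebras of finite type,
  then there is $C>0$ with $\Len_\A(n)\le n^C\Len_\B(n)$ for all $n\ge2$. In
  particular, every finite Mal'cev algebra of finite type is resilient.
\end{corollary}

These results are proved in Section~\ref{sec:malcev}, where we also show that the
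factor $n^C$ cannot be replaced by $o(n)$.

Next, we show that the Mal'cev term is the right hypothesis. An identity is
\emph{linear} if each side contains at most one operation symbol; here we consider
symbols of positive arity. An algebra \emph{realizes} a set of identities if it has
term functions satisfying them.

\begin{theorem}\label{thm:converse}
  For a set $\Sigma$ of linear identities, the following are equivalent.
  \begin{enumerate}
  \item The variety defined by $\Sigma$ has a Mal'cev term.
  \item For every nontrivial finite algebra $\A$ of finite type that realizes
    $\Sigma$, there is $C>0$ with $\Len_\A(n)\le n^C\log\Spec_\A(n)$ for all
    $n\ge2$.
  \end{enumerate}
\end{theorem}

It was left open in \cite{AMO} whether a non-resilient algebra exists, and whether
the general estimate $\Len_\A(n)\le 2^{O(\Len_\B(n))}$ for term equivalent algebras
\cite[Corollary~2.4]{AMO} can be attained. Both answers are positive.

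\begin{theorem}\label{thm:nonres}
  \leavevmode
  \begin{enumerate}
  \item There are term equivalent three-element algebras $\A,\B$ of finite type
    with $\Len_\A(n)\ge2^{n-2}$ and $\Len_\B(n)=O(n^5)$. Hence $\A$ is not
    resilient.
  \item There are term equivalent finite algebras $\A,\B$ of finite type and
    $c>0$ such that $\Len_\A(n)\ge2^{c\Len_\B(n)}$ for all $n\in\N$.
  \end{enumerate}
\end{theorem}

Theorems~\ref{thm:converse} and~\ref{thm:nonres} are proved in
Section~\ref{sec:without}. Three elements are needed, since Ugol'nikov \cite{Ug}
proved that any two finite bases of a Boolean clone give polynomially related
formula sizes. The device of forcing repeated subterms goes back to his examples in
many-valued logic. These exhibit particular hard functions, whereas
Theorem~\ref{thm:nonres} also requires an upper bound for all term functions of
$\B$.

Besides \cite{AMO}, the closest predecessor of Theorem~\ref{thm:main} is the bound
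$O(n^8|G|^n)$ of Horv\'ath and Nehaniv \cite{HN} for finite simple groups $G$.
Mayr \cite{Ma} represented the elements of subpowers of a Mal'cev algebra by
circuits of polynomial size; unlike terms, circuits may reuse intermediate results.
For diameter bounds for groups that are not confined to one variety, see
\cite{EMST}.

\section{Notation and general bounds}

Throughout Sections 2--5, $\A$ is a nontrivial finite algebra of finite type with
a Mal'cev term $m$, and $n\ge2$. Implied constants depend only on $\A$. Let
$\F\le\A^{A^n}$ be the algebra of $n$-ary term functions, which is free in
$\HSP(\A)$ over $x_1,\dots,x_n$. The \emph{length} $\|f\|$ of $f\in F$ is the least
length of a term inducing $f$. The length of a tuple is the largest length of its
entries. For $a\in A^n$, let $\eta_a$ be the kernel of the evaluation
$f\mapsto f(a)$.

An element of $F$ is \emph{small} if it is induced by a term of height at most
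$|A|^2$. There are $n^{O(1)}$ small elements, each of length $O(1)$. If a
congruence of $\F$ has at most $|A|^2$ classes, then each class contains a small
element, because the set of classes reached by terms of height at most $i$ grows
strictly with $i$ until it contains all classes.

We use the following facts about algebras in $\HSP(\A)$; see \cite{FM}. Congruences
permute, congruence lattices are modular, and reflexive compatible binary relations
are congruences. In particular, $\Cg(a,b)$ consists of the pairs $(p(a),p(b))$ with
$p$ a unary polynomial. For congruences $\alpha,\beta$, let $M(\alpha,\beta)$ be
the subuniverse of the fourth power generated by the tuples $(a,a,a',a')$ and
$(b,b',b,b')$ with $(a,a')\in\alpha$ and $(b,b')\in\beta$. The commutator
$[\alpha,\beta]$ is the least congruence $\gamma$ such that $(r_1,r_2)\in\gamma$
implies $(r_3,r_4)\in\gamma$ for all $r\in M(\alpha,\beta)$. It lies below
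$\alpha\wedge\beta$, distributes over joins in both arguments, and is preserved by
surjective homomorphisms. If $[\theta,\theta]=0$, then each class $c/\theta$ is an
abelian group with zero $c$ in which $m(x,y,z)=x-y+z$, and
\begin{equation}\label{eq:affine}
  q(m(\mathbf u,\mathbf v,\mathbf w))=m(q(\mathbf u),q(\mathbf v),q(\mathbf w))
\end{equation}
for every polynomial $q$ and all componentwise $\theta$-related tuples
$\mathbf u,\mathbf v,\mathbf w$.

For $L\ge1$, a congruence of $\F$ is \emph{$L$-generated} if it is generated by
pairs of length at most $L$. Together with the pairs $(x_i,x_i)$, such pairs also
generate it as a subuniverse of $\F^2$.

\begin{lemma}\label{lem:compress}
  Let $\D$ be a finite algebra of finite type and $d\in\N$. There is $C>0$ such
  that for $k\ge1$, every term with at most $k$ occurrences of variables other than
  $z_1,\dots,z_d$ is equivalent in $\D$ to a term of length at most $Ck$.
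\end{lemma}

\begin{proof}
  After renaming, we may assume that the other variables are $y_1,\dots,y_k$ and
  that each occurs at most once. Take a shortest equivalent term with this
  property. Its subterms without any $y_i$ have bounded length, since $\D$ has
  finitely many $d$-ary term functions. The vertices whose subterms contain some
  $y_i$ form a tree with at most $k$ leaves. This tree consists of its leaves,
  fewer than $k$ branching vertices, and fewer than $2k$ unbranched paths. Each
  path, with the subterms attached to it, is a term in $z_1,\dots,z_d$ and a single
  occurrence of one more variable. Such terms induce finitely many functions, so by
  minimality their lengths are bounded as well.
\end{proof}

We write $\langle S\rangle_m$ for the closure of a set $S$ under $m$. The next
lemma is the defining property of Opr\v{s}al's strong cube terms \cite{Op1}, which
are applied to supernilpotent algebras in \cite{AMO}.

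\begin{lemma}\label{lem:cube}
  Let $X$ be a set, let $k\ge1$, and let $u_I\in A^X$ for
  $I\subseteq\{1,\dots,k\}$. Suppose that for each $x\in X$ there is $i$ such that
  $u_I(x)=u_{I\cup\{i\}}(x)$ for all $I$. Then
  $u_\emptyset\in\langle u_I: I\ne\emptyset\rangle_m$.
\end{lemma}

\begin{proof}
  We define terms $q_k$ in the variables $y_I$, $I\neq\emptyset$, by
  $q_1=y_{\{1\}}$ and
  \[
    q_{k+1}=m\bigl(q_k((y_I)_I),\,q_k((y_{I\cup\{k+1\}})_I),\,y_{\{k+1\}}\bigr),
  \]
  where $I$ ranges over the nonempty subsets of $\{1,\dots,k\}$. We claim that
  $q_k$ returns $y_\emptyset$ on every family that satisfies $y_I=y_{I\cup\{i\}}$
  for some $i$ and all $I$. This is clear for $q_1$. If $i=k+1$, then the first two
  arguments of $m$ in $q_{k+1}$ agree, and the value is
  $y_{\{k+1\}}=y_\emptyset$. If $i\le k$, then by induction the value is
  $m(y_\emptyset,y_{\{k+1\}},y_{\{k+1\}})=y_\emptyset$.
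\end{proof}

The following lemma is our main tool. A long term can be shortened at many
independent places, and at every input one of these changes has no effect. The
shortened terms therefore form a cube to which Lemma~\ref{lem:cube} applies.

\begin{lemma}\label{lem:short}
  Let $d\le4$, and let $R\le\F^d$ be generated by tuples of length at most $L$. Let
  $\eta$ be a congruence of $\F$ with at most $|A|$ classes, and let
  $\Phi\colon F^d\to F^{d'}$ be a map whose components are polynomials of $\F$.
  Then for every $r\in R$,
  \[
    \Phi(r)\in\bigl\langle \Phi(r'): r'\in R,\ r'\equiv r \ (\mathrm{mod}\ \eta),\
    \|r'\|\le CnL\bigr\rangle_m,
  \]
  where $C$ depends only on $\A$.
\end{lemma}

\begin{proof}
  Let $\mathbf E=\A^d\times(\F/\eta)^d$ and $K=|E|^{|E|}$; note that $K=O(1)$. For
  $a\in A^n$, evaluation at $a$ and reduction modulo $\eta$ give a homomorphism
  $\varepsilon_a\colon\F^d\to\mathbf E$. Put $P=\binom{K+1}{2}$ and
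  $k=\lfloor Pn\ln|A|\rfloor+1$.

  Write $r$ as the value of a term $t$ in the generators of $R$. We use induction
  on $\len(t)$. If $\len(t)\le Cn$, we take $r'=r$. So let $\len(t)>Cn$.

  A \emph{window} is a downward path $v_0,\dots,v_K$ in the tree of $t$. Its
  \emph{body} consists of the vertices of the subterm at $v_0$ that are not
  strictly below $v_K$. We claim that for $C$ large enough there are $k$ windows
  with disjoint bodies. Let $T$ be the tree of those vertices at which some window
  starts. The subterms at all other vertices have bounded length, so we may choose
  $C$ such that $|T|\ge3k(K+1)$. If $T$ has at least $k$ leaves, we take windows
  starting at $k$ of them. Otherwise $T$ splits into fewer than $2k$ downward paths
  in which every vertex but the last has exactly one child in $T$. These paths
  contain at least $|T|/(K+1)-2k\ge k$ disjoint segments with $K+1$ vertices, and
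  the bodies of these segments are disjoint. This proves the claim.

  A \emph{cut} in a window replaces the subterm at $v_i$ by the subterm at $v_j$
  for some $i<j$. Each window admits $P$ cuts. Fix $a\in A^n$, and evaluate the
  generators by $\varepsilon_a$. The body then determines maps
  $p_0,\dots,p_K\colon E\to E$, where $p_i$ computes the value at $v_i$ from an
  arbitrary value at $v_K$. We call the cut $(i,j)$ \emph{invisible at $a$} if
  $p_i=p_j$. Such a cut does not change the map computed by the whole body. Since
  there are only $K$ maps $E\to E$, every window has a cut that is invisible at $a$.

  We go through the $k$ windows and choose one cut in each, always invisible at
  some point. By the pigeonhole principle, we can choose it invisible at a fraction
  of at least $1/P$ of those points at which no earlier cut is invisible. Since
  $(1-1/P)^k|A|^n<1$, at every $a\in A^n$ some chosen cut is invisible.

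  For $I\subseteq\{1,\dots,k\}$, let $r_I\in R$ be the value of the term obtained
  by making the cuts in $I$. As the bodies are disjoint, we have
  $\varepsilon_a(r_I)=\varepsilon_a(r_{I\cup\{i\}})$ for all $I$ whenever the
  $i$-th cut is invisible at $a$. In particular, $r_I\equiv r$ modulo $\eta$ for
  all $I$. Polynomials of $\F$ act pointwise, so Lemma~\ref{lem:cube} gives
  $\Phi(r)\in\langle\Phi(r_I):I\neq\emptyset\rangle_m$. The induction hypothesis
  applies to each $r_I$ with $I\ne\emptyset$.
\end{proof}

\begin{corollary}\label{cor:gen}
  Let $\theta$ be an $L$-generated congruence of $\F$. Then:
  \begin{enumerate}
  \item\label{it:comm} $[\theta,\theta]$ is $O(nL)$-generated;
  \item\label{it:meet} $\theta\wedge\eta$ is $O(nL)$-generated for every congruence
    $\eta$ with at most $|A|$ classes;
  \item\label{it:class} for every small $c$, the class $c/\theta$ is the closure
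    under $m$ of its elements of length $O(nL)$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  \eqref{it:comm} The subuniverse $R=M(\theta,\theta)$ is generated by tuples of
  length at most $L$. Let $\Phi(r)=(m(r_2,r_1,r_3),r_4)$, and let $\gamma$ be the
  congruence generated by $\Phi(R)$. By \eqref{eq:affine}, applied in
  $\F/[\theta,\theta]$, we have $\gamma\le[\theta,\theta]$. If $r\in R$ and
  $r_1\equiv r_2$ modulo $\gamma$, then $r_4\equiv m(r_2,r_1,r_3)\equiv r_3$. Hence
  $\gamma=[\theta,\theta]$, and we apply Lemma~\ref{lem:short} with $\eta=1$.

  \eqref{it:meet} Apply Lemma~\ref{lem:short} to $R=\theta$ and the identity map.
  If $r\in\theta\wedge\eta$, then all the pairs $r'$ lie in $\theta\wedge\eta$.

  \eqref{it:class} The map $\Phi(u,v)=m(v,u,c)$ sends $R=\theta$ onto $c/\theta$.
  Apply Lemma~\ref{lem:short} with $\eta=1$.
\end{proof}

From now on, we fix a congruence $\kappa\ne1$ of $\F$ and put
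$\lambda=\log_2|F/\kappa|$. We will approximate a given $f\in F$ modulo
$\theta\vee\kappa$, where $\theta$ runs through a descending chain of congruences
of bounded length. The next two sections treat the two kinds of steps in this
chain.

\section{Abelian congruences}

We need to add many elements of a class of an abelian congruence. Since $m$ may
contain its variables several times, even a balanced composition of copies of $m$
can be too long. Most occurrences of the variables can, however, be deleted.

\begin{lemma}\label{lem:sum}
  There are $e\in\N$ and terms $\sigma_k(z,y_1,\dots,y_k)$, $k\ge1$, of length
  $O(k)$ with the following property. If $\theta$ is a congruence of an algebra in
  $\HSP(\A)$ with $[\theta,\theta]=0$, then the exponent of each group $c/\theta$
  divides $e$, and $\sigma_k(c,y_1,\dots,y_k)=y_1+\dots+y_k$ for all
  $y_i\in c/\theta$.
\end{lemma}

\begin{proof}
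  The sum in $c/\theta$ is $m(y,c,y')$. So each multiple $jy$ is given by a binary
  term in $c$ and $y$. For some $j<j'$, these terms are equivalent in $\A$, and we
  put $e=j'-j$.

  Compose copies of $m(y,z,y')$ to obtain a term for $y_1+\dots+y_k$, and let $s$
  be the term obtained by renaming the occurrences of $y_i$ to distinct variables
  $y_{i1},y_{i2},\dots$. Let $s_{ij}(z,y)$ result from $s$ by substituting $y$ for
  $y_{ij}$ and $z$ for all other variables. Since $s(z,\dots,z)\approx z$, equation
  \eqref{eq:affine} shows that $s$, with $z=c$, induces a group homomorphism from a
  power of $c/\theta$ to $c/\theta$. Thus
  \[
    s\bigl(c,(y_{ij})_{i,j}\bigr)=\sum_{i,j}s_{ij}(c,y_{ij}).
  \]
  Suppose that, for one $i$ and $e$ different indices $j$, the terms $s_{ij}$ are
  equivalent in $\A$. For $y_{ij}=y_i$, the corresponding summands add up to zero.
  We may therefore replace these $e$ occurrences of $y_i$ by $z$. Repeating this,
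  we are left with at most $e\Spec_\A(2)$ occurrences of each $y_i$. Now apply
  Lemma~\ref{lem:compress}.
\end{proof}

\begin{proposition}\label{pro:abelian}
  Let $\theta$ be an $L$-generated congruence of $\F$, and let
  $(g,f)\in\theta\vee\kappa$. Then there is $g'\in F$ with
  $(g',f)\in[\theta,\theta]\vee\kappa$ and $\|g'\|\le n^{O(1)}(\|g\|+L\lambda)$.
\end{proposition}

\begin{proof}
  Since congruences permute, we may change $f$ within its $\kappa$-class and assume
  $(g,f)\in\theta$. Let $\delta=[\theta,\theta]\vee(\theta\wedge\kappa)$. Then
  $\theta/\delta$ is an abelian congruence of $\F/\delta$, and each of its classes
  has at most $2^\lambda$ elements.

  First let $c$ be small and $h\in c/\theta$. By
  Corollary~\ref{cor:gen}\,\eqref{it:class}, the group $(c/\theta)/\delta$ with
  zero $c/\delta$ is generated by the images of elements of length $O(nL)$. At most
  $\lambda$ of these generators suffice. So every element of the group is a sum of
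  at most $e\lambda$ generators, and Lemma~\ref{lem:sum} yields
  \begin{equation}\label{eq:h}
    h'\in F \quad\text{with}\quad (h',h)\in\delta \quad\text{and}\quad
    \|h'\|=O(nL\lambda).
  \end{equation}

  It remains to pass from the classes of small elements to the class of $g$. Let
  $c_1,\dots,c_N$ be the small elements. Put $f_0=f$ and, for $i=1,\dots,N$,
  \[
    h_i=m(f_{i-1},g,c_i),\qquad w_i=m(h_i,c_i,g),\qquad f_i=m(f_{i-1},w_i,g).
  \]
  Then $h_i\in c_i/\theta$ and $w_i,f_i\in g/\theta$. Let $a\in A^n$. If
  $c_i(a)=g(a)$ or $f_{i-1}(a)=g(a)$, then $w_i(a)=f_{i-1}(a)$, and hence
  $f_i(a)=g(a)$. The $\eta_a$-class of $g$ contains some $c_i$, so $f_N(a)=g(a)$.
  Therefore $f_N=g$.

  In the group $(g/\theta)/\delta$ with zero $g/\delta$, we have
  $f_i=f_{i-1}-w_i$, and so $f=w_1+\dots+w_N$. Choose $h_i'$ as in \eqref{eq:h},
  and let
  \[
    g'=\sigma_N\bigl(g,m(h_1',c_1,g),\dots,m(h_N',c_N,g)\bigr).
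  \]
  Then $(g',f)\in\delta$. As $N=n^{O(1)}$, the element $g'$ has the required length.
\end{proof}

\section{Perfect congruences}

A congruence $\theta$ is \emph{perfect} if $[\theta,\theta]=\theta$. For any
congruence $\theta\neq0$ of $\F$, let $\rad\theta$ be the meet of the lower covers
of $\theta$, and let $\rad0=0$. Recall that in a finite modular lattice, the top
element is a join of atoms if and only if the bottom element is a meet of coatoms,
and that every element is then a meet of coatoms. Hence for $\beta\le\theta$,
\begin{equation}\label{eq:rad}
  \rad\theta\vee\beta=\bigwedge\{\delta:\beta\le\delta\prec\theta\},
\end{equation}
where the empty meet is $\theta$.

The following lemma takes the place of Lemma~\ref{lem:sum}. We use a theorem of
Simon \cite{Si}: if at each point of $\{0,1\}^N$ there are at most $s$ variables
whose individual change alters the value of a given Boolean function, then this
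function depends on at most $s4^s$ variables.

\begin{lemma}\label{lem:or}
  Let $\D$ be a Mal'cev algebra of finite type on $\{1,\dots,d\}$, and let
  $\Cg(a,b)$ be a minimal nonzero congruence of $\D$. There is $C>0$ such that for
  each $k\ge1$, some term $\omega_k(z_1,\dots,z_d,y_1,\dots,y_k)$ of length at most
  $Ck$ satisfies
  \[
    \omega_k(1,\dots,d,a,\dots,a)=a,\qquad
    \omega_k(1,\dots,d,a,\dots,a,b,a,\dots,a)=b
  \]
  for each of the $k$ positions of $b$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:compress}, it suffices to find a term with constants from $D$
  that has these values and in which each $y_i$ occurs a bounded number of times.

  For any $K$, a composition of copies of $m(y,a,y')$ has the required values in
  $K$ variables. Make all occurrences of its variables distinct, and call the
  result $s$. On tuples over $\{a,b\}$, the truth value of $s\neq a$ depends on at
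  least one copy of each of the $K$ original variables. If $K$ is large, Simon's
  theorem gives a tuple $\mathbf u$ over $\{a,b\}$ at which $dk$ different changes
  of one entry alter the value $a'=s(\mathbf u)$. Some $k$ of these changes lead to
  the same value $b'\ne a'$.

  Name the corresponding variables $y_1,\dots,y_k$, and fix all others as in
  $\mathbf u$. If the entry of $\mathbf u$ at $y_i$ is $b$, replace $y_i$ by
  $m(a,y_i,b)$, which interchanges $a$ and $b$. Finally, $(a',b')\in\Cg(a,b)$, so
  by minimality some unary polynomial maps $(a',b')$ to $(a,b)$. We apply it to the
  term. As $\D$ has finitely many unary polynomials, each $y_i$ now occurs a
  bounded number of times.
\end{proof}

Part \eqref{it:eta} of the next lemma is the usual argument for J\'onsson's lemma
in modular varieties; cf.\ \cite[Chapter~10]{FM}.

\begin{lemma}\label{lem:isolate}
  Let $\theta\ne0$ be a perfect $L$-generated congruence of $\F$, and let $\Omega$
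  be the set of its lower covers. For $\delta\in\Omega$, let $\delta^*$ be the
  largest congruence with $[\delta^*,\theta]\le\delta$. Then:
  \begin{enumerate}
  \item\label{it:eta} $\delta^*\wedge\theta=\delta$, $\delta^*$ has at most $|A|$
    classes, and any two nonzero congruences of $\F/\delta^*$ have a nonzero
    commutator;
  \item\label{it:pair} there is a pair
    $(u_\delta,v_\delta)\in\theta\setminus\delta$ of length $n^{O(1)}L$ that lies
    in every $\gamma\in\Omega\setminus\{\delta\}$;
  \item\label{it:radgen} $\rad\theta$ is $n^{O(1)}L$-generated.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{it:eta} We have $\delta\le\delta^*$ and $\theta\nleq\delta^*$, and so
  $\delta^*\wedge\theta=\delta$. Let $\alpha,\beta\nleq\delta^*$. Then
  $[\alpha,\theta]\nleq\delta$, whence $(\alpha\wedge\theta)\vee\delta=\theta$, and
  the same holds for $\beta$. It follows that
  $\theta=[\theta,\theta]\le[\alpha,\beta]\vee\delta$, and therefore
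  $[\alpha,\beta]\nleq\delta^*$. In particular, $\alpha\wedge\beta\nleq\delta^*$.
  Since the $\eta_a$ meet in $0$, one of them lies below $\delta^*$.

  \eqref{it:pair} We first combine two pairs $(u,v),(u',v')\notin\delta^*$ into
  one. By \eqref{it:eta}, the congruences that they generate in $\F/\delta^*$ have
  a nonzero commutator. By the description of principal congruences, there is a
  binary polynomial $q$ with
  \[
    q(u,u')\equiv q(u,v'),\qquad q(v,u')\not\equiv q(v,v') \pmod{\delta^*}.
  \]
  Up to isomorphism, there are finitely many algebras of our type with at most
  $|A|$ elements. So we may take for $q$ a term of length $O(1)$ whose constants
  are small. The pair
  \[
    \bigl(m(q(u,v'),q(u,u'),q(v,u')),\ q(v,v')\bigr)
  \]
  lies in $\Cg(u,v)\wedge\Cg(u',v')$ and not in $\delta^*$. Its length exceeds that
  of the longer given pair by at most a constant factor.

  Let $Z$ consist of all pairs of small elements outside $\delta^*$, and one pair
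  of length at most $L$ from $\theta\setminus\delta$. We combine the members of $Z$
  along a binary tree of height $\lceil\log_2|Z|\rceil=O(\log n)$. The result
  $(u_\delta,v_\delta)$ has length $n^{O(1)}L$, lies outside $\delta^*$, and lies
  in every congruence that contains a member of $Z$. In particular, it lies in
  $\theta$.

  Let $\gamma\in\Omega\setminus\{\delta\}$. By \eqref{it:eta}, we have
  $\gamma^*\nleq\delta^*$, and $\gamma^*\wedge\delta^*$ has at most $|A|^2$
  classes. Hence $\gamma^*\setminus\delta^*$ contains a pair of small elements, and
  so $(u_\delta,v_\delta)\in\gamma^*\wedge\theta=\gamma$.

  \eqref{it:radgen} Let $\theta_\delta=\Cg(u_\delta,v_\delta)$ and
  $\psi=\bigvee_{\delta\in\Omega}(\theta_\delta\wedge\delta)$. Since
  $\theta_\delta\wedge\delta=\theta_\delta\wedge\delta^*$,
  Corollary~\ref{cor:gen}\,\eqref{it:meet} shows that $\psi$ is
  $n^{O(1)}L$-generated. By \eqref{it:pair}, $\psi\le\rad\theta$. The join of the
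  $\theta_\delta$ lies below no member of $\Omega$, so it equals $\theta$. By
  modularity, $\theta_\delta\wedge\delta\prec\theta_\delta$, and hence
  $\psi\prec\theta_\delta\vee\psi$. Thus $\theta$ is a join of atoms in the
  interval from $\psi$ to $\theta$. Therefore $\psi$ is a meet of members of
  $\Omega$, and $\psi=\rad\theta$.
\end{proof}

\begin{proposition}\label{pro:perfect}
  Let $\theta\neq0$ be a perfect $L$-generated congruence of $\F$, and let
  $(g,f)\in\theta\vee\kappa$. Then there is $g'\in F$ with
  $(g',f)\in\rad\theta\vee\kappa$ and $\|g'\|\le n^{O(1)}(\|g\|+L\lambda)$.
\end{proposition}

\begin{proof}
  Again we may assume $(g,f)\in\theta$. We use the notation of
  Lemma~\ref{lem:isolate}. Let $\Omega'$ be the set of all $\delta\in\Omega$ with
  $\theta\wedge\kappa\le\delta$ and $(g,f)\notin\delta$.

  For each $\delta\in\Omega'$, choose small representatives
  $\mathbf c=(c_1,\dots,c_d)$ of the classes of $\delta^*$. Let $\D$ be the algebra
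  on $\{1,\dots,d\}$ for which $j\mapsto c_j/\delta^*$ is an isomorphism onto
  $\F/\delta^*$, and let $a,b$ be the indices with $g\equiv c_a$ and $f\equiv c_b$
  modulo $\delta^*$. Then $a\neq b$. Since $\delta^*\prec\theta\vee\delta^*$ by
  modularity, $\Cg(a,b)$ is a minimal nonzero congruence of $\D$. We partition
  $\Omega'$ according to the data $(\mathbf c,\D,a,b)$. There are $n^{O(1)}$
  blocks.

  Fix a block $\tau$ with $k$ elements. For $\delta\in\tau$, the pairs
  $(u_\delta,v_\delta)$ and $(g,f)$ generate the same minimal congruence of
  $\F/\delta^*$. Hence some unary polynomial $p$, given by a term of length $O(1)$
  with small constants, maps $(u_\delta,v_\delta)$ to $(c_a,c_b)$ modulo
  $\delta^*$. The element $w_\delta=m(p(v_\delta),p(u_\delta),c_a)$ lies in
  $c_a/\theta$, has length $n^{O(1)}L$, and satisfies
  \[
    w_\delta\equiv c_b \pmod{\delta^*},\qquad
    w_\delta\equiv c_a \pmod{\gamma}\quad
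    \text{for all }\gamma\in\Omega\setminus\{\delta\}.
  \]
  Take $\omega_k$ from Lemma~\ref{lem:or}. As there are only $O(1)$ possibilities
  for $(\D,a,b)$, its length is $O(k)$. For $J\subseteq\tau$, let
  $V_J=\omega_k(\mathbf c,(y_\delta)_{\delta\in\tau})$, where $y_\delta=w_\delta$
  for $\delta\in J$ and $y_\delta=c_a$ otherwise. All $V_J$ lie in one
  $\theta$-class, and they are congruent modulo every
  $\gamma\in\Omega\setminus\tau$. For $\delta\in\tau$, the element $V_J$ is
  congruent modulo $\delta^*$ to $c_b$ if $\delta\in J$, and to $c_a$ otherwise.

  The $V_J$ are therefore distinct modulo $\theta\wedge\kappa$, and hence modulo
  $\kappa$. This shows $k\le\lambda$. Consequently,
  $g_\tau=m(g,V_\emptyset,V_\tau)$ has length at most $n^{O(1)}(\|g\|+L\lambda)$.
  It lies in $g/\theta$, and it is congruent to $f$ modulo each $\delta\in\tau$ and
  to $g$ modulo each $\gamma\in\Omega\setminus\tau$.

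  Let $g'$ be obtained by combining all $g_\tau$ with the operation
  $(y,y')\mapsto m(y,g,y')$ along a binary tree of height $O(\log n)$; if
  $\Omega'=\emptyset$, let $g'=g$. Then $g'$ has the required length. Modulo any
  $\delta\in\Omega$, at most one $g_\tau$ differs from $g$. So $g'\equiv f$ modulo
  each $\delta\in\Omega'$, and $g'\equiv g$ modulo the other members of $\Omega$.
  Thus $(g',f)$ lies in every $\delta\in\Omega$ above $\theta\wedge\kappa$, and
  \eqref{eq:rad} completes the proof.
\end{proof}

\section{Mal'cev algebras}\label{sec:malcev}

Let $\theta^{(0)}=\theta$ and $\theta^{(i+1)}=[\theta^{(i)},\theta^{(i)}]$, and put
$h=|A|$.

\begin{lemma}\label{lem:chain}
  Let $\theta$ be a congruence of $\F$. Then:
  \begin{enumerate}
  \item\label{it:drop} if $a\in A^n$ and $\theta\nleq\eta_a$, then
    $\rad\theta\vee\eta_a<\theta\vee\eta_a$;
  \item\label{it:perf} $\theta^{(h)}$ is perfect.
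  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{it:drop} Choose $\gamma$ with $\eta_a\le\gamma\prec\theta\vee\eta_a$. By
  modularity, $\theta\wedge\gamma\prec\theta$, and so $\rad\theta\le\gamma$.

  \eqref{it:perf} A chain of congruences above $\eta_a$ has at most $h$ members.
  Hence \eqref{it:drop} gives $\rad^h\theta\le\eta_a$ for all $a$, i.e.,
  $\rad^h\theta=0$.

  Let $\pi$ be the least member of the derived series of $\theta$, let
  $\alpha\le\theta$, and let $\alpha\wedge\pi\le\delta\prec\alpha$. If
  $[\alpha,\alpha]\nleq\delta$, then $\alpha=[\alpha,\alpha]\vee\delta$, and by
  induction $\alpha=\alpha^{(i)}\vee\delta$ for all $i$. This is impossible, since
  $\alpha^{(i)}\le\alpha\wedge\pi$ for large $i$. So \eqref{eq:rad} yields
  $[\alpha,\alpha]\le\rad\alpha\vee\pi$, and thus
  $[\alpha\vee\pi,\alpha\vee\pi]\le\rad\alpha\vee\pi$. By induction,
  $\theta^{(i)}\le\rad^i\theta\vee\pi$. Therefore $\theta^{(h)}=\pi$.
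\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diam}]
  Let $\kappa$ be the kernel of the homomorphism $\F\to\B$ with $x_i\mapsto b_i$.
  Put $\theta_0=1$ and $\theta_{j+1}=\rad(\theta_j^{(h)})$. By
  Lemma~\ref{lem:chain}\,\eqref{it:drop}, we have
  $\theta_{j+1}\vee\eta_a<\theta_j\vee\eta_a$ unless $\theta_j\le\eta_a$. Hence
  $\theta_h=0$. By Lemma~\ref{lem:chain}\,\eqref{it:perf}, we thus descend from $1$
  to $0$ in at most $h(h+1)$ steps. Each step passes from a congruence $\theta$ to
  $[\theta,\theta]$, or from a perfect congruence $\theta\ne0$ to $\rad\theta$.

  The congruence $1$ is generated by the pairs $(x_1,x_i)$ and
  $(x_1,s(x_1,\dots,x_1))$, where $s$ is a basic operation. By
  Corollary~\ref{cor:gen}\,\eqref{it:comm} and
  Lemma~\ref{lem:isolate}\,\eqref{it:radgen}, all congruences in the chain are
  $n^{O(1)}$-generated. Given $f\in F$, we start with $g=x_1$ and apply
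  Proposition~\ref{pro:abelian} or Proposition~\ref{pro:perfect} at each step. We
  end with an element $g$ such that $(g,f)\in\kappa$ and
  $\|g\|\le n^{O(1)}\log|B|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:res}]
  The theorem follows from \eqref{eq:count} and Theorem~\ref{thm:diam} with
  $\B=\F$. In the corollary we may assume $|A|\ge2$. Term equivalent algebras have
  the same free spectrum, so the theorem gives the stated inequality. The function
  $m(\dots m(m(x_1,x_2,x_3),x_4,x_5)\dots,x_{2k},x_{2k+1})$ depends on all its
  variables, as its values on the tuples $(a,\dots,a,b,\dots,b)$ show; cf.\
  \cite[Theorem~1.4]{AMO}. Hence $n\le\Len_\B(n)+1$, and resilience follows.
\end{proof}

The factor $n^C$ cannot be replaced by $o(n)$. Let $\A=(\Z_2\times\Z_3,+,f)$ with
$f(a,b)=(0,1-(-1)^a)$. The $n$-ary term functions of $\A$ are
\[
  \sum_{i=1}^n k_ix_i+\sum_{\emptyset\ne I\subseteq\{1,\dots,n\}}
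  c_I\,f\Bigl(\sum_{i\in I}x_i\Bigr)\qquad(k_i\in\Z_6,\ c_I\in\Z_3).
\]
The coefficients are unique by the linear independence of characters, and
$\log\Spec_\A(n)=O(2^n)$. A term with $c_I\ne0$ contains an occurrence of $f$ in
whose argument each $x_i$, $i\in I$, appears outside all further occurrences of
$f$. Taking all $c_I=1$, we obtain $\Len_\A(n)\ge\sum_I|I|=n2^{n-1}$.

\section{Algebras without a Mal'cev term}\label{sec:without}

Let $\mathcal N$ be the clone of all Boolean functions that preserve the relation
$\{(0,0),(0,1),(1,0)\}$. By Post's classification \cite{Po}, $\mathcal N$ is
generated by $x\wedge\neg y$ and the majority function $\maj$, and $\maj$ alone
generates the monotone self-dual functions. For $K\in\N$, let $\mathbf N_K$ be the
algebra on $\{0,1\}$ with the basic operations $x\wedge\neg y$ and
\[
  G_K=\maj(x_1\wedge\dots\wedge x_K,\ y_1\wedge\dots\wedge y_K,\
  z_1\wedge\dots\wedge z_K).
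\]
Since $x\wedge y=x\wedge\neg(x\wedge\neg y)$, each $\mathbf N_K$ has the clone
$\mathcal N$. In contrast to the Mal'cev case, the growth rate of the length
depends on the basic operations.

\begin{proposition}\label{pro:boolean}
  Let $\gamma=\log_3(3K)$. Then $\Len_{\mathbf N_K}(n)\ge(2^n/n)^{\gamma}$ for all
  sufficiently large $n$.
\end{proposition}

\begin{proof}
  We claim that for every term $t$ of $\mathbf N_K$ with $\ell$ leaves, there is a
  term $t'$ in $\maj$ with $\ell'$ leaves such that $t\le t'$ pointwise and
  $(\ell')^\gamma\le\ell$. For a variable, let $t'=t$, and for $t=s\wedge\neg u$,
  let $t'=s'$. If $t$ starts with $G_K$, choose from each of the three groups of
  arguments a term $s_i$ with the fewest leaves, and let $t'=\maj(s_1',s_2',s_3')$.
  If $s_i'$ has $\ell_i'$ leaves, then by induction and convexity,
  \[
    \ell\ge K\sum_{i=1}^3(\ell_i')^\gamma\ge3K(\ell'/3)^\gamma=(\ell')^\gamma.
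  \]
  This proves the claim. If $t$ is self-dual, then $t\le t'$ forces $t=t'$ as
  functions.

  For even $n$, there are at least $2^{\binom{n}{n/2}/2}$ monotone self-dual
  functions: give the value $1$ to all tuples with more than $n/2$ ones and to one
  tuple from each complementary pair with exactly $n/2$ ones. For odd $n$, we use
  $n-1$ variables. By \eqref{eq:count}, for large $n$ one of these functions needs
  at least $2^n/n$ leaves in every term in $\maj$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
  $(1)\Rightarrow(2)$ is given by Theorem~\ref{thm:main}.

  $(2)\Rightarrow(1)$: Suppose that (1) fails. We show that $\mathbf N_2$ realizes
  $\Sigma$, by an argument familiar from the study of linear Mal'cev conditions
  (cf.\ \cite{Op2}). For a $k$-ary symbol $s$ and $a\in\{0,1\}^k$, put
  $\hat s(a)=1$ if and only if $\Sigma$ implies $s(u_1,\dots,u_k)\approx x$, where
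  $u_i=x$ for $a_i=1$ and $u_i=y$ for $a_i=0$. Since (1) fails, $\Sigma$ does not
  imply $x\approx y$. Substituting $x$ and $y$ into the identities of $\Sigma$, we
  see that the functions $\hat s$ satisfy $\Sigma$.

  Suppose that $\hat s(a)=\hat s(b)=1$ for tuples $a,b$ with disjoint supports.
  Substituting $x$ on the support of $a$, $z$ on the support of $b$, and $y$
  elsewhere then turns $s$ into a Mal'cev term, a contradiction. Hence
  $\hat s\in\mathcal N$. Since $\log_2\Spec_{\mathbf N_2}(n)\le2^n$ and
  $\log_36>1$, Proposition~\ref{pro:boolean} shows that (2) fails.
\end{proof}

In the remaining two examples, every operation returns the element $\bot$ whenever
one of its arguments is $\bot$. We say that a term is \emph{defined} at a tuple if
its value there is not $\bot$. All its subterms are then defined there as well.

\begin{proof}[Proof of Theorem~\ref{thm:nonres}\,(1)]
  On $A=\{0,1,\bot\}$, let
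  \[
    f(s,t,x,y)=\begin{cases}
      \neg y&\text{if } s,t,x,y\in\{0,1\},\ s=t=\neg x,\text{ and }x\wedge y=0,\\
      \bot&\text{otherwise.}\end{cases}
  \]
  Let $e(u,v)=u$ for $v\neq\bot$, let $e(u,\bot)=\bot$, and let
  $g(s,x,y)=f(s,s,x,y)$. We put $\A=(A,e,f)$ and $\B=(A,e,f,g)$. To each term we
  assign a \emph{literal}, i.e., a variable or a negated variable, by
  $\lit(x_i)=x_i$, $\lit(e(u,v))=\lit(u)$, and
  $\lit(f(s,t,x,y))=\lit(g(s,x,y))=\neg\lit(y)$, cancelling double negations.
  Wherever a term is defined, it agrees with its literal.

  For the lower bound, let $n\ge2$, and let $D$ be the set of Boolean tuples
  $(z,x_1,\dots,x_{n-1})$ with $z=\neg x_1$ and $x_i\wedge x_{i+1}=0$ for all $i$.
  The terms $t_1=z$ and $t_{i+1}=f(t_i,t_i,x_i,x_{i+1})$ satisfy $t_i=\neg x_i$ on
  $D$. We show by induction on terms that every term of $\A$ that equals $\neg x_i$
  on $D$ has at least $2^{i-1}$ leaves. If the term is a variable, then it is $z$
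  and $i=1$. For $e(u,v)$, we use the hypothesis for $u$. For $f(s,t,x,y)$, we have
  $y=x_i$ and $x\wedge x_i=0$ on $D$. Since $D$ contains all tuples in which only
  one $x_j$, or two non-consecutive $x_j$, equal $1$, the term $x$ equals
  $\neg x_i$, $x_{i-1}$, or $x_{i+1}$ on $D$. In the first case, we use the
  hypothesis for $x$. In the other two, each of $s$ and $t$ has at least $2^{i-2}$
  leaves. Taking $i=n-1$ gives $\Len_\A(n)\ge2^{n-2}$.

  For the upper bound, let $t$ be any term of $\A$ in $x_1,\dots,x_n$, and now let
  $D$ be the set where $t$ is defined. For each literal $\ell$ of a subterm of $t$,
  we construct a term $r_\ell$ of $\B$ with literal $\ell$ that is defined on $D$.
  For a variable, let $r_\ell=\ell$. List the subterms of $t$ by increasing length,
  and treat the negated variables in the order in which they first appear as
  literals. The first subterm with literal $\neg x_j$ has the form $f(s,s',u,v)$
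  with $\lit(v)=x_j$. If $\lit(s)=\neg x_a$ and $\lit(u)=\neg x_b$, then $s=x_b$
  and $u=x_a$ on $D$, and we put $r_{\neg x_j}=g(x_b,x_a,x_j)$. Otherwise, we put
  $r_{\neg x_j}=g(r_{\lit(s)},r_{\lit(u)},x_j)$; here at most one argument is not a
  variable. Thus every $r_\ell$ has length at most $3n+1$.

  Let $Q$ consist of the variables of $t$ and the terms
  $f(r_{\lit(s_1)},\dots,r_{\lit(s_4)})$ for all subterms $f(s_1,\dots,s_4)$ of
  $t$. Then $|Q|\le n+(2n)^4$. All members of $Q$ are defined on $D$. Conversely,
  if they are all defined at a tuple, then by induction so are all subterms of $t$.
  Starting with $w=r_{\lit(t)}$ and replacing $w$ by $e(w,q)$ for each $q\in Q$, we
  obtain a term of length $O(n^5)$ that is equivalent to $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonres}\,(2)]
  Let $S=\{0,1,2\}$, $\rho=\{(a,b)\in S^2:a\neq1\text{ or }b=0\}$, and
  $A=S\cup S^2\cup\{\bot\}$. Let $p_0$ be the identity on $S$, and let $p_1,p_2$ be
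  the projections $S^2\to S$. We view them as partial maps on $A$. A \emph{test} on
  $(x,y)$ states that $p_i(x)$ and $p_j(y)$ exist and are equal, or that they exist
  and form a pair in $\rho$. For each of the $18$ tests $\varphi$, let
  $e_\varphi(u,x,y)=u$ if $\varphi(x,y)$ holds. Let $f(s,t,x,y)=(x,y)$ if
  $s=t=(u,v)\in S^2$ and $(u,x),(v,y)\in\rho$. All other values of these operations
  are $\bot$. Let $\A$ have the basic operations $f$ and $e_\varphi$, and let $\B$
  be its expansion by $g(s,x,y)=f(s,s,x,y)$.

  By induction, a term $t$ of $\A$ in $x_1,\dots,x_n$ is either nowhere defined, or
  there is a conjunction $\psi$ of tests on the variables such that $t=\bot$ where
  $\psi$ fails and $t$ equals a fixed variable, or a fixed pair of variables, where
  $\psi$ holds. In the first case, $t$ is equivalent to $g(x_1,x_1,x_1)$. In the
  second case, follow the first arguments from the root of $t$ and omit the symbols
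  $e_\varphi$. This gives a term
  \[
    g(\dots g(g(x_l,x_{i_1},x_{j_1}),x_{i_2},x_{j_2})\dots,x_{i_k},x_{j_k})
    \qquad(k\ge0)
  \]
  that agrees with $t$ where $\psi$ holds. If a pair of indices occurs twice, we
  delete everything after its first occurrence up to and including the second. So
  we may assume $k\le n^2$. Applying $e_\varphi$ for each of the at most $18n^2$
  tests in $\psi$, we obtain a term equivalent to $t$. Hence $\Len_\B(n)=O(n^2)$.

  Let $n\ge6$ and $p=\lfloor n/2\rfloor-1$. We use a variable $z$ and the
  \emph{letters} $x_i$ ($i\in\Z_p$) and $y_j$ ($j\in\Z_{p+1}$); a remaining
  variable is identified with $z$. Let $D$ be given by $z=(x_0,y_0)$,
  $(x_i,x_{i+1})\in\rho$, and $(y_j,y_{j+1})\in\rho$ for all $i,j$. A term that is
  defined on $D$ agrees there with a letter or a pair of letters. Letters $u,v$
  satisfy $(u,v)\in\rho$ throughout $D$ only if $v$ is the successor of $u$ on its
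  cycle. Indeed, in any other case we may set $u=1$, set $v=2$ if $v$ is not $u$,
  and set all other letters to $0$.

  For $0\le k<p(p+1)$, the pairs $(x_k,y_k)$ are distinct functions on $D$, and
  each is induced there by a term. For $k\ge1$, a shortest such term of $\A$ starts
  with $f$, and its first two arguments both equal $(x_{k-1},y_{k-1})$ on $D$. So
  its length is at least $2^k$. Therefore $\Len_\A(n)\ge2^{p(p+1)-1}$ for $n\ge6$.
  Since $\Len_\A(n)\ge2$ for all $n$, the required $c$ exists.
\end{proof}

\end{document}
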